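\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{question}[theorem]{Question}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Mantle}{{\mathbb M}}
\newcommand{\sMantle}{{\mathrm s}{\mathbb M}}
\newcommand{\gMantle}{{\mathrm g}{\mathbb M}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\Add}{\mathop{\rm Add}}
\newcommand{\trcl}{\mathop{\rm trcl}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\DC}{{\rm DC}}
\newcommand{\AD}{{\rm AD}}

\title[The mantle is not forcing invariant]{Without choice, the mantle is not forcing invariant}
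\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There is a symmetric extension of $L$ in which the axiom of choice fails, although it holds in every proper inner model. This universe has infinitely many symmetric grounds and no proper ground. Its mantle is the whole universe, its symmetric and generic mantles are $L$, and adding one Cohen real shrinks its mantle to $L$. This answers three questions of Usuba. The mantles can also be separated in the presence of any prescribed amount of dependent choice. In the other direction, Solovay's model and every determinacy model of the form $L(\R)$ are forcing extensions, by a single real, of a basic Cohen model, and in them the three mantles agree.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The mantle of a model of set theory is the intersection of its grounds, the inner models of which it is a set-forcing extension. It became an object of first-order study through the ground-model definability theorem of Laver~\cite{Laver} and Woodin, Reitz's work on the ground axiom~\cite{Reitz}, and the set-theoretic geology of Fuchs, Hamkins and Reitz~\cite{FHR}. Its claim to be canonical rests on Usuba's theorem~\cite{UsubaDDG} that in \ZFC\ the grounds are downward set-directed. It follows that the mantle satisfies \ZFC, that forcing cannot change it, and that it equals the generic mantle, the intersection of the grounds of all forcing extensions. (Local versions of the mantle behave less well; see~\cite{Schlutzenberg, Lietz}.)

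Without choice, the definability of grounds was investigated by Gitman and Johnstone~\cite{GitmanJohnstone} and has recently been shown to fail in general~\cite{Undefinable}. Usuba~\cite{UsubaLS, UsubaSym} showed, however, that much of geology survives when choice is \emph{forceable}, that is, true in some set-forcing extension. This covers all symmetric extensions of models of \ZFC. In this setting the grounds are uniformly definable, and so are the \emph{symmetric grounds}, the inner models of which the universe is a symmetric extension. The grounds need not be downward directed, but the symmetric grounds are, and their intersection, the symmetric mantle, is the generic mantle. The status of the mantle itself was left open. Usuba asked:
\begin{enumerate}
 \item[(a)] Does the mantle coincide with the generic mantle in \ZF? \cite[\S5]{UsubaLS}
 \item[(b)] Can the symmetric mantle be strictly smaller than the mantle? \cite[\S8]{UsubaSym}
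 \item[(c)] Can the universe have a proper symmetric ground but no proper ground? \cite[\S8]{UsubaSym}
\end{enumerate}

We answer all three questions, using models in which choice is forceable, so that no problem of definability is involved.

\begin{maintheorem}\label{Theorem.Main}
There is a symmetric extension $N$ of $L$ with the following properties.
\begin{enumerate}
 \item $N$ has infinitely many symmetric grounds, but no proper ground.
 \item The mantle of $N$ is $N$, and it does not satisfy the axiom of choice. The symmetric mantle and the generic mantle of $N$ are $L$.
 \item If $c$ is a Cohen real over $N$, then the mantle of $N[c]$ is $L$.
\end{enumerate}
Furthermore, for every cardinal $\lambda$ there is a symmetric extension of $L$ satisfying $\DC_\lambda$ whose symmetric and generic mantles are $L$ and whose mantle is $L[s]$ for a Sacks real $s$.
\end{maintheorem}

The heart of the matter is that a failure of choice can be minimal. This can be stated without any geology, and it holds over every ground model.

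\begin{maintheorem}\label{Theorem.Minimal}
Every model $K$ of \ZFC\ has a symmetric extension $N$ in which choice fails, such that the transitive models $W$ of \ZF\ with $K\of W\subsetneq N$ form a chain
$$K=M_0\subsetneq M_1\subsetneq M_2\subsetneq\cdots$$
of length $\omega$, all of whose members satisfy \ZFC.
\end{maintheorem}

One might have expected Solovay's model, or $L(\R)$ under determinacy, to answer question (c). We shall see in corollary~\ref{Corollary.L(R)} that neither does. Each is obtained from a basic Cohen model by forcing to add a single real. In particular, the axiom of determinacy can be forced over a model with an infinite Dedekind-finite set of reals, if it is consistent at all.

Our main tools are classical. We use the analysis of degrees in iterated Sacks extensions~\cite{Sacks, Miller, Groszek, Kanovei}, Hamkins's theorem on forcing with a closure point~\cite{Hamkins}, and the theory of intermediate models of Vop\v enka and Balcar~\cite{VopenkaBalcar} and Grigorieff~\cite{Grigorieff}.

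\section{Background on grounds and mantles}\label{Section.Background}

For ease of expression, a \emph{model} is a countable transitive model of \ZF, and all the models in a given discussion have the same ordinals. The arguments yield relative consistency proofs over \ZF\ in the usual way. Forcing always means set forcing. We do not assume that a submodel is definable in, or amenable to, the larger model.

A model $W\of N$ is a \emph{ground} of $N$ if $N=W[G]$ for a $W$-generic filter $G$ on a poset in $W$. It is a \emph{symmetric ground} if $N$ is a symmetric extension of $W$. Neither kind of ground is required to satisfy choice. The \emph{mantle} $\Mantle^N$ is the intersection of the grounds of $N$, the \emph{symmetric mantle} $\sMantle^N$ is the intersection of the symmetric grounds, and the \emph{generic mantle} $\gMantle^N$ is the intersection of all grounds of all forcing extensions of $N$. When $K\models\ZFC$, we call the intersection of its \ZFC\ grounds the \emph{classical mantle} of $K$. The \emph{ground axiom} for such a $K$ says that its classical mantle is $K$. It holds in $L$.

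If $X$ is a set in a forcing extension of $M$, then $M(X)$ is the least model that includes $M$ and has $X$ as an element. It is the union of the models $L(V_\alpha^M\cup\trcl(\{X\}))$. When $X\of M$, we also write $M[X]$. The usual analysis of relative constructibility provides a definable operation $\Phi$, absolute between models, such that every element of $M(X)$ has the form
$$\Phi(m,X,\vec x),\qquad\text{where }m\in M\text{ and }\vec x\in\trcl(X)^{<\omega}.$$
Here $m$ codes a formula, a level of the hierarchy, and the parameters from $M$.

\begin{theorem}[Grigorieff~\cite{Grigorieff}, Usuba~\cite{UsubaSym}]\label{Theorem.Grigorieff}
For models $M\of N$ the following are equivalent.
\begin{enumerate}
 \item $M$ is a symmetric ground of $N$.
 \item $M$ and $N$ have a common forcing extension.
 \item $N=M(X)$ for some set $X$ in a forcing extension of $M$.
\end{enumerate}
Moreover, if $M[G]$ is a forcing extension of $M$ and $X\in M[G]$, then $M[G]$ is a forcing extension of $M(X)$.
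\end{theorem}

It follows that $\gMantle^N\of\sMantle^N\of\Mantle^N$ for every model $N$.

\begin{theorem}[Usuba~\cite{UsubaDDG, UsubaLS}]\label{Theorem.Usuba}\
\begin{enumerate}
 \item A model of \ZFC\ has the same classical mantle as each of its forcing extensions.
 \item If choice is forceable over a model $W$, then $W$ has a symmetric ground satisfying \ZFC.
\end{enumerate}
\end{theorem}

The next lemma is essentially contained in~\cite{UsubaLS, UsubaSym}, and we include a proof for completeness. Its second assertion is trivial when $K=L$, which is the only case needed for main theorem~\ref{Theorem.Main}.

\begin{lemma}\label{Lemma.LowerMantles}
A symmetric ground of $N$ is a symmetric ground of every forcing extension of $N$. If $K\models\ZFC$ is a symmetric ground of $N$, then $\gMantle^N$ and $\sMantle^N$ are both equal to the classical mantle of $K$.
\end{lemma}

\begin{proof}
Suppose that $N=M(X)$ and $N[H]=M[H']$, where $H\of\Q\in N$ and $H'\of\Q'\in M$ are generic. Fix $\Q'$-names $\sigma,\tau\in M$ for $X$ and $H$, and a $\Q$-name $\dot H'\in N$ for $H'$. Some $q\in\Q$ forces that $\dot H'$ is a filter meeting all the dense subsets of $\Q'$ in $M$, and that it evaluates $\sigma$ as $X$ and $\tau$ as the generic filter. So $N[H_1]$ is a forcing extension of $M$ for every $N$-generic $H_1$ containing $q$. Given a forcing extension $N[G]$, take such an $H_1$ generic over $N[G]$. Then $N[G][H_1]=N[H_1][G]$ is a common forcing extension of $N[G]$ and $M$. This proves the first assertion.

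For the second, every \ZFC\ ground of $K$ is a symmetric ground of $N$, so $\sMantle^N$ is included in the classical mantle of $K$. Conversely, let $W$ be a ground of some $N[G]$. By the first assertion, $K$ and $N[G]$ have a common forcing extension $U$. This is a forcing extension of $W$ satisfying choice, so $W$ has a symmetric ground $K'\models\ZFC$. By the first assertion again, $K'$ and $U$ have a common forcing extension. Hence $K$, $U$ and $K'$ have the same classical mantle, and it is included in $K'\of W$. So the classical mantle of $K$ is included in $\gMantle^N$.
\end{proof}

We shall use two more standard facts. We give the proofs to make clear that they need no choice in $W$.

\begin{lemma}[\cite{VopenkaBalcar}]\label{Lemma.VB}
If $M\of W$ are models, $M\models\ZFC$, and every set of ordinals in $W$ belongs to $M$, then $W=M$.
\end{lemma}

\begin{proof}
We show by induction that $V_\alpha^W=V_\alpha^M$. Limit stages are immediate. If the equality holds at $\alpha$, then a bijection in $M$ between $V_\alpha^M$ and an ordinal turns each element of $V_{\alpha+1}^W$ into a set of ordinals in $W$, which lies in $M$.
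\end{proof}

\begin{lemma}[see~\cite{Grigorieff}]\label{Lemma.Real}
If $t\of\omega$ belongs to a forcing extension of a model $W$, then $W[t]$ is a forcing extension of $W$.
\end{lemma}

\begin{proof}
Let $t=\dot t^H$, where $H$ is $W$-generic for a complete Boolean algebra $\B\in W$. In $W$, let $\A_0$ consist of the Boolean values of the statements $n\in\dot t$ and their complements. Let $\A_{\alpha+1}$ consist of the joins of subsets of $\A_\alpha$ and their complements, and take unions at limits. This increasing sequence stabilizes at a complete subalgebra $\A$. The filter $H\cap\A$ is $W$-generic, and $t\in W[H\cap\A]$. If $b$ is the join of a subset of $\A_\alpha$, then $b\in H$ exactly when some element of $H\cap\A_\alpha$ lies below $b$. So $H\cap\A$ can be computed by recursion from $t$ and parameters in $W$. Therefore $W[t]=W[H\cap\A]$.
\end{proof}

Finally, we state the two results about forcing on which we rely. Sacks forcing consists of the perfect subtrees of $2^{<\omega}$, ordered by inclusion. Its finite iterations are proper.

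\begin{theorem}[\cite{Sacks, Miller, Groszek}; see~\cite{Kanovei} for a general form]\label{Theorem.Sacks}
Suppose that $K=M_0\models\ZFC$ and that $M_{i+1}=M_i[s_i]$ for $i\leq n$, where $s_i$ is a Sacks real over $M_i$. Then $K[x]=M_{n+1}$ for every real $x\in M_{n+1}\setminus M_n$.
\end{theorem}

\begin{theorem}[{Hamkins~\cite[lemma 13]{Hamkins}}]\label{Theorem.ClosurePoint}
Suppose that $K\models\ZFC$ and $g*G\of\P*\dot\Q$ is $K$-generic, where $\P$ is nontrivial, $|\P|\leq\delta$, and $\dot\Q$ is forced to be ${\leq}\delta$-closed. If $A\in K[g][G]\setminus K$ is a set of ordinals, then $A\cap a\notin K$ for some $a\in K$ of size at most $\delta$ in $K$.
\end{theorem}

\section{Proofs of the main theorems}

We begin with main theorem~\ref{Theorem.Minimal}. We then prove two further theorems, on dependent choice and on Cohen reals, and derive main theorem~\ref{Theorem.Main} from the three.

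\begin{theorem}[Main theorem~\ref{Theorem.Minimal}]\label{Theorem.Chain}
Suppose that $K\models\ZFC$ and that $G$ is $K$-generic for the finite-support iteration of Sacks forcing of length $\omega$, adding the reals $\langle s_n\mid n<\omega\rangle$. Let
$$M_n=K[s_0,\ldots,s_{n-1}],\qquad R=\bigcup_{n<\omega}(2^\omega\cap M_n),\qquad N=K(R).$$
Then $N$ is a symmetric extension of $K$ in which choice fails, and the models $W$ with $K\of W\subsetneq N$ are exactly the $M_n$.
\end{theorem}

Write $\P^M$ for this iteration as defined in a model $M\models\ZFC$. We use the standard factorization of finite-support iterations. A sequence of reals is $\P^M$-generic over $M$ exactly when its first $m$ terms are successively Sacks generic, producing a model $M'$, and its remaining terms are $\P^{M'}$-generic over $M'$. The limit stage adds Cohen reals to $K[G]$, but the first lemma shows that they do not enter $N$.

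\begin{sublemma}\label{Lemma.Bounded}
Every set of ordinals in $N$ belongs to some $M_n$.
\end{sublemma}

\begin{proof}
Let $A=\Phi(k,R,\vec x)$ be a set of ordinals, with $k\in K$ and $\vec x\in\trcl(R)^{<\omega}$. Choose $n$ with $\vec x\in M_n$, and put $M=M_n$ and $r_i=s_{n+i}$. The sequence $\langle r_i\mid i<\omega\rangle$ is $\P^M$-generic over $M$, and $R$ is the value of the canonical name $\dot R$ for the set of reals that appear at finite stages.

We claim that every $q\in\P^M$ belongs to an $M$-generic filter that also evaluates $\dot R$ as $R$. Suppose that the support of $q$ is included in $m$. We define reals $r_i'$ for $i<m$ by recursion, so that $\langle r_j'\mid j<i\rangle$ is generic below $q\restrict i$ and generates $M_{n+i}$ over $M$. Given these reals, they evaluate $q(i)$ as a perfect tree $T\in M_{n+i}$. The canonical homeomorphism $h_T\colon2^\omega\to[T]$ is coded in $M_{n+i}$, and it induces an isomorphism of Sacks forcing with its part below $T$. So $r_i'=h_T(r_i)$ is a Sacks real over $M_{n+i}$ whose generic filter contains $T$, and $M_{n+i}[r_i']=M_{n+i+1}$.

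For $i\geq m$, let $r_i'=r_i$. The first $m$ terms of the two sequences generate the same model $M_{n+m}$, so by factorization the new sequence is $\P^M$-generic over $M$. Its filter contains $q$, and its finite stages are the same models as before. This proves the claim.

By the claim and the absoluteness of $\Phi$, no condition decides a statement $\check\xi\in\Phi(\check k,\dot R,\check{\vec x})$ in a way that disagrees with $A$. Hence $A$ is the set of $\xi$ for which this statement is forced by the trivial condition, and so $A\in M$.
\end{proof}

\begin{sublemma}\label{Lemma.Generates}
If $A\in M_{n+1}\setminus M_n$ is a set of ordinals, then $K[A]=M_{n+1}$.
\end{sublemma}

\begin{proof}
We first use Sacks's fusion argument to find $a\in M_n$, countable there, with $A\cap a\notin M_n$. Work in $M_n$. Let $\dot A$ be a name for $A$, and let $T$ be any condition forcing that $\dot A$ is a new set of ordinals. Any two conditions $S_0,S_1\leq T$ have extensions that decide some statement $\xi\in\dot A$ in opposite ways. Indeed, we may take $\xi$ undecided by $S_0$, extend $S_1$ to decide it, and then extend $S_0$ to disagree.

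Starting with $T_\emptyset=T$, we can therefore choose for each $\sigma\in2^{<\omega}$ an ordinal $\xi_\sigma$ and conditions $T_{\sigma\cat0}$ and $T_{\sigma\cat1}$ that extend the two halves of $T_\sigma$ at its first splitting node and decide $\xi_\sigma\in\dot A$ in opposite ways. The fusion
$$T'=\bigcap_{l<\omega}\ \bigcup_{\sigma\in2^l}T_\sigma$$
is a condition below $T$. By density, we may assume that $T'$ is in the generic filter of $s_n$. Let $a=\{\xi_\sigma\mid\sigma\in2^{<\omega}\}$. At each level exactly one $T_\sigma$ is in the filter, and whether $\xi_\sigma\in A$ determines which of its two successors is. So $s_n\in M_n[A\cap a]$, and $A\cap a\notin M_n$.

Since $M_n$ is a proper forcing extension of $K$, there is a set $b\in K$, countable in $K$, with $a\of b$. Then $A\cap b\notin M_n$. An enumeration of $b$ in $K$ codes $A\cap b$ by a real $x\in K[A]$ with $x\in M_{n+1}\setminus M_n$. Theorem~\ref{Theorem.Sacks} gives $M_{n+1}=K[x]\of K[A]\of M_{n+1}$.
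\end{proof}

\begin{proof}[Proof of theorem~\ref{Theorem.Chain}]
By theorem~\ref{Theorem.Grigorieff}, $N$ is a symmetric extension of $K$. It properly includes every $M_n$, and by lemma~\ref{Lemma.Bounded} its set of reals is exactly $R$. If $R$ could be well-ordered in $N$, then a single set of ordinals in $N$ would code all the members of $R$. By lemma~\ref{Lemma.Bounded} we would have $R\of M_n$ for some $n$, contrary to $s_n\notin M_n$. So choice fails in $N$.

Let $W$ be a model with $K\of W\of N$. If $W$ includes every $M_n$, then $R\of W$. Since $W$ has no other reals, $R=(2^\omega)^W$ is an element of $W$, and so $W=N$.

Otherwise, let $l$ be largest with $M_l\of W$. Let $A\in W$ be a set of ordinals, and by lemma~\ref{Lemma.Bounded} let $n$ be least with $A\in M_n$. Then $K[A]=M_n$, trivially if $n=0$ and by lemma~\ref{Lemma.Generates} otherwise. Since $K[A]\of W$, we have $n\leq l$. Thus every set of ordinals in $W$ belongs to $M_l$, and $W=M_l$ by lemma~\ref{Lemma.VB}.
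\end{proof}

\begin{corollary}\label{Corollary.NoGround}
If $K$ satisfies the ground axiom, then the model $N$ of theorem~\ref{Theorem.Chain} has no proper ground, and its proper symmetric grounds are exactly the $M_n$. In particular,
$$\gMantle^N=\sMantle^N=K\subsetneq N=\Mantle^N.$$
\end{corollary}

\begin{proof}
By lemma~\ref{Lemma.LowerMantles}, $\gMantle^N=\sMantle^N=K$. So every symmetric ground includes $K$, and every proper one is some $M_n$. Conversely, $N=M_n(R)$ and $R$ lies in the forcing extension $K[G]$ of $M_n$, so each $M_n$ is a symmetric ground. None of them is a ground, because forcing preserves the axiom of choice.
\end{proof}

To separate the mantles in the presence of dependent choice, we place a highly closed failure of choice above a single Sacks real. Theorem~\ref{Theorem.ClosurePoint} will ensure that no ground can omit that real.

\begin{theorem}\label{Theorem.DC}
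Suppose that $K$ satisfies \ZFC\ and the ground axiom, that $s$ is a Sacks real over $K$, and that $\kappa>2^\omega$ is regular in $K$. Then $K$ has a symmetric extension $N$, satisfying $\DC_\lambda$ for all $\lambda<\kappa$, with
$$\gMantle^N=\sMantle^N=K\qquad\text{and}\qquad\Mantle^N=K[s].$$
\end{theorem}

\begin{proof}
Let $M=K[s]$. We use the standard model of $\DC_{<\kappa}$ over $M$; compare~\cite[chapter 8]{Jech}. Let $G\of\Add(\kappa,\kappa)^M$ be $M$-generic, adding subsets $\langle a_i\mid i<\kappa\rangle$ of $\kappa$. For $\beta<\kappa$, let $G_\beta$ and $G^\beta$ be the restrictions of $G$ to the coordinates in $\beta$ and in $[\beta,\kappa)$, respectively. Let $Y_\beta$ be the set of all sequences of length less than $\kappa$ from $\{a_i\mid\beta\leq i<\kappa\}$ in $M[G]$. The forcing adds no sequences of length less than $\kappa$ from $M$, so each member of $Y_\beta$ has the form $\langle a_{f(\xi)}\mid\xi<\lambda\rangle$ with $f\in M$. In particular $Y_\beta\in M[G^\beta]$.

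Let $Y=Y_0$ and $N=M(Y)$. By theorem~\ref{Theorem.Grigorieff}, $M[G]$ is a common forcing extension of $K$ and $N$. So $K$ is a symmetric ground of $N$, and $\gMantle^N=\sMantle^N=K$ by lemma~\ref{Lemma.LowerMantles}.

We first observe that $N$ is closed under sequences of length less than $\kappa$ in $M[G]$. Any finite tuple from $\trcl(Y)$ can be computed uniformly from one member of $Y$ and one member of $M$. Using $\Phi$, each element of $N$ can therefore be computed uniformly from $Y$, some $m\in M$ and some $y\in Y$. A sequence of fewer than $\kappa$ such $m$ belongs to $M$. A sequence of fewer than $\kappa$ such $y$ is determined by its concatenation, which is in $Y$, and its sequence of lengths, which is in $M$. This proves closure. Since $M[G]\models\ZFC$, it follows that $N\models\DC_\lambda$ for all $\lambda<\kappa$.

Next, every set of ordinals $A\in N$ belongs to some $M[G_\beta]$. To see this, write $A=\Phi(m,Y,\vec x)$ and choose $\beta<\kappa$ with $\vec x\in M[G_\beta]$. The permutations of $[\beta,\kappa)$ in $M$ act on the remaining forcing and fix the natural name for $Y$. Any two conditions can be made compatible by such a permutation. So every statement $\xi\in\Phi(m,Y,\vec x)$ is decided over $M[G_\beta]$ by the trivial condition, and $A\in M[G_\beta]$. In particular, no set of ordinals in $N$ codes all the $a_i$, and so choice fails in $N$.

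We now show that $\Mantle^N\of M$. Let $W_\beta=M(Y_\beta)$. This model is included in both $N$ and $M[G^\beta]$, so $G_\beta$ is generic over it. Moreover, $G_\beta\in N$. The members of $Y$ are exactly the sequences obtained by interleaving a member of $Y_\beta$ with terms of $\langle a_i\mid i<\beta\rangle$ according to a pattern in $M$. Hence $Y\in W_\beta[G_\beta]$, and $W_\beta$ is a ground of $N$.

Suppose that $z\in\Mantle^N\setminus M$ has least rank. Then $z\of V_\alpha^M$ for some $\alpha$, and a bijection in $M$ codes $z$ by a set of ordinals $A$, which belongs to every $W_\beta$. Choosing $\beta$ with $A\in M[G_\beta]$, we get $A\in M[G_\beta]\cap M[G^\beta]=M$. So $z\in M$, a contradiction.

Finally, let $W$ be any ground of $N$. Then $K\of W$, and $W\neq K$ because choice fails in $N$. By lemma~\ref{Lemma.VB} there is a set of ordinals $A\in W\setminus K$. Apply theorem~\ref{Theorem.ClosurePoint} to $K\of K[s][G]$ with $\delta=(2^\omega)^K$. We obtain $a\in K$ of size less than $\kappa$ with $A\cap a\notin K$. Since $G$ adds no subsets of $a$, we have $A\cap a\in K[s]\setminus K$. By the minimality of the Sacks real, which is the case $n=0$ of lemma~\ref{Lemma.Generates}, we conclude that $K[s]=K[A\cap a]\of W$. Thus $\Mantle^N=K[s]$.
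\end{proof}

The third theorem produces grounds. A \emph{basic Cohen model} over $K$ is a model $K(C)$, where $C$ is the range of a sequence of reals that is $\Add(\omega,\omega)$-generic over $K$. The idea is to disguise arbitrary reals as mutually generic Cohen reals, in such a way that one further real removes the disguise. It combines the familiar perfect set of mutually generic reals with a kind of coding studied by Friedman and Hathaway~\cite{FriedmanHathaway}.

\begin{theorem}\label{Theorem.Cohen}
Suppose that $K\models\ZFC$, that $N=K(R)$ is a symmetric extension of $K$ with $R\of2^\omega$, and that $N$ contains a Cohen real over $K$. Then there are basic Cohen models $W_0$ and $W_1$ over $K$ and a real $t$ such that both are grounds of $N$, with
$$N=W_0[t]=W_1[t]\qquad\text{and}\qquad W_0\cap W_1=K.$$
In particular, $\Mantle^N\of K$.
\end{theorem}

\begin{proof}
Regard the Cohen real as a function $t\colon2^{<\omega}\to2$, generic over $K$ for the poset of functions $p\colon2^{<n}\to2$ with $n<\omega$. Define $F\colon2^\omega\to2^\omega$ by
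$$F(x)(i)=t(x\restrict i).$$

We claim that $F(x_1),\ldots,F(x_k)$ are mutually Cohen generic over $K$ for any distinct reals $x_1,\ldots,x_k$. Fix a dense open set $D\of(2^{<\omega})^k$ in $K$, and fix $m$ such that the strings $x_i\restrict m$ are distinct. Consider any condition $p\colon2^{<n}\to2$ with $n\geq m$. For $v\in2^n$, let $w_v=\langle p(v\restrict i)\mid i<n\rangle$. By finitely many successive extensions, we find strings $w_v'\supseteq w_v$ of a common length $n'$ such that $(w'_{v_1},\ldots,w'_{v_k})\in D$ whenever $v_1,\ldots,v_k\in2^n$ are distinct. Extend $p$ to $p'\colon2^{<n'}\to2$ by putting
$$p'(z)=w'_{z\restrict n}(|z|)\qquad\text{for }n\leq|z|<n'.$$
If $p'\of t$, then $F(x)\restrict n'=w'_{x\restrict n}$ for every real $x$, and so the tuple $(F(x_1),\ldots,F(x_k))$ meets $D$. The conditions $p'$ obtained in this way form a dense set in $K$, which depends only on $D$ and $m$. This proves the claim. In particular, $F(x)$ and $F(x')$ differ in infinitely many places whenever $x\neq x'$.

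Fix in $K$ a sequence of distinct reals $\langle y_u\mid u\in2^{<\omega}\rangle$. For $e\in\{0,1\}$, let $d_u^e$ be the result of overwriting the first $|u|$ digits of $F(e\cat1\cat y_u)$ with $u$. Put
$$C_e=\{F(e\cat0\cat x)\mid x\in R\}\cup\{d_u^e\mid u\in2^{<\omega}\},\qquad W_e=K(C_e).$$
The sets $C_0$ and $C_1$ belong to $N$, are disjoint, and are dense in $2^\omega$. Any finitely many distinct members of $C_0\cup C_1$ are mutually Cohen generic over $K$.

Force over $N$ with pairs of finite injective sequences from $C_0$ and from $C_1$. This adds enumerations $\vec c_0$ of $C_0$ and $\vec c_1$ of $C_1$. We claim that $(\vec c_0,\vec c_1)$ is generic over $K$ for $\Add(\omega,\omega)\times\Add(\omega,\omega)$. Let $E\in K$ be dense in this product, and consider a condition in the enumeration forcing. It assigns mutually generic reals to finitely many coordinates. The restrictions of members of $E$ to these coordinates form a dense set in $K$, so some $r\in E$ agrees with the assigned reals. Since each $C_e$ is dense, we can extend the condition by new, distinct reals that agree with $r$ on its remaining coordinates. This proves the claim. It follows that each $W_e$ is a basic Cohen model over $K$, and that
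$$K\of W_0\cap W_1\of K[\vec c_0]\cap K[\vec c_1]=K.$$

By theorem~\ref{Theorem.Grigorieff}, $N$ is included in a forcing extension of $K$, and this extension is also a forcing extension of $W_e$. By lemma~\ref{Lemma.Real}, therefore, $W_e[t]$ is a forcing extension of $W_e$. Clearly $W_e[t]\of N$.

For the converse, let $x\in R$ and $c=F(e\cat0\cat x)\in W_e$. The tree of all $z\in2^{<\omega}$ such that $t$ agrees with $c$ along $e\cat0\cat z$ belongs to $W_e[t]$. Since $F$ is injective, $x$ is its only infinite branch. The tree is infinite, so it has a branch in $W_e[t]$, and hence $x\in W_e[t]$. Moreover, if $x\notin R$, then $F(e\cat0\cat x)$ differs from every member of $C_e$. Thus
$$R=\{x\in2^\omega\cap W_e[t]\mid F(e\cat0\cat x)\in C_e\}$$
is an element of $W_e[t]$, and $N=W_e[t]$.
\end{proof}

\begin{proof}[Proof of main theorem~\ref{Theorem.Main}]
Let $N=L(R)$ be the model of theorem~\ref{Theorem.Chain} for $K=L$. Statements (1) and (2) follow from that theorem and corollary~\ref{Corollary.NoGround}.

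For statement (3), let $c$ be a Cohen real over $N$. Then $N[c]=L(R')$, where
$$R'=\{0\cat x\mid x\in R\}\cup\{1\cat c\}.$$
This is a symmetric extension of $L$ by lemma~\ref{Lemma.LowerMantles}, and it contains a Cohen real over $L$. By theorem~\ref{Theorem.Cohen} its mantle is included in $L$, and so equals $L$.

The final assertion is theorem~\ref{Theorem.DC} with $K=L$ and $\kappa>\max(\lambda,\omega_1)$.
\end{proof}

\section{Determinacy models and remaining questions}

Theorem~\ref{Theorem.Cohen} shows that the models of theorems~\ref{Theorem.Chain} and~\ref{Theorem.DC} avoid Cohen reals for a reason. It also settles the behavior of the mantle in the best-known choiceless models of dependent choice.

\begin{corollary}\label{Corollary.L(R)}
Suppose that $N\models\ZF+V=L(\R)$ and that every well-orderable set of reals in $N$ is countable there. Then $N$ is a forcing extension, by a single real, of a basic Cohen model over an inner model of \ZFC. Moreover, $\Mantle^N=\sMantle^N=\gMantle^N$. This applies to the $L(\R)$ of Solovay's model and to every model of $\ZF+\AD+V=L(\R)$.
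\end{corollary}

\begin{proof}
Collapsing the reals to be countable forces choice over $N$. By theorem~\ref{Theorem.Usuba}, $N$ has a symmetric ground $K\models\ZFC$. Let $K'$ be any \ZFC\ ground of $K$. Then $N=K'(\R^N)$ is a symmetric extension of $K'$. The dense subsets of Cohen forcing in $K'$ form a well-orderable family of subsets of a countable set. This family is countable in $N$, and so $N$ contains a Cohen real over $K'$.

Theorem~\ref{Theorem.Cohen} now gives the first assertion and shows that $\Mantle^N\of K'$. Since $K'$ was arbitrary, $\Mantle^N$ is included in the classical mantle of $K$, which equals $\gMantle^N$ and $\sMantle^N$ by lemma~\ref{Lemma.LowerMantles}.
\end{proof}

A basic Cohen model has an infinite Dedekind-finite set of reals. So whenever $L(\R)$ satisfies determinacy, it has a ground in which determinacy and countable choice for sets of reals both fail.

Countable choice also fails in the model of main theorem~\ref{Theorem.Main}. The nonzero constructibility degrees of its reals form a sequence of length $\omega$, and a choice of one real from each degree would be coded by a real lying in no $M_n$. The models of theorem~\ref{Theorem.DC}, on the other hand, have many grounds. We do not know whether the two constructions can be combined.

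\begin{question}
Is there a model of $\ZF+\DC$ that has a proper symmetric ground but no proper ground?
\end{question}

Finally, choice is forceable over every model considered here, and so by lemma~\ref{Lemma.LowerMantles} our constructions cannot separate the symmetric mantle from the generic mantle. We have not addressed Usuba's further question~\cite[question 8.3]{UsubaSym} of whether \ZF\ proves these two classes equal.

\end{document}
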